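# A Short Proof that EFX Retains Half of the Nash Welfare under Subadditive Valuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barman and Suzuki proved that agents with subadditive valuations can always be given a partial allocation that is envy-free up to any good (EFX) and attains at least half of the maximum Nash social welfare (NSW). We give a short proof of this theorem. Sets of goods are offered to the agents from a list fixed in advance, and each agent keeps the best set she has been offered. Fairness and welfare both follow from one fact: nobody envies a set that was offered to her.

With a shorter list, the same argument converts any allocation, in polynomial time, into a complete allocation that is envy-free up to one good (EF1) and retains half of the NSW. This improves their polynomial-time factor of $e^{-2/e}\approx 1/2.08$ to the optimal value $1/2$.

## 1 Introduction

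How much welfare must be given up to divide indivisible goods fairly? This paper revisits the question for subadditive valuations, where the answer is known, and simplifies its proof. We first recall the notions involved.

**Fairness.** Envy cannot always be avoided when goods are indivisible. EF1 [4, 14] tolerates envy that disappears when some good is removed from the envied bundle. EFX [6] requires it to disappear whichever good is removed. Complete EF1 allocations exist for all monotone valuations [14]. Complete EFX allocations need not exist [1], so EFX is studied for partial allocations.

**Efficiency.** Allocating nothing is EFX, so a partial allocation must also be judged by its welfare. We use NSW, the geometric mean of the agents' values.

**Achieving Both.** For additive valuations, Caragiannis, Gravin, and Huang [5] showed that some partial EFX allocation attains half of the maximum NSW, and that no larger constant is possible. Barman and Suzuki [3] extended this guarantee to all subadditive valuations.

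### 1.1 Our Results

Our main contribution is a simpler proof of their theorem.

**Theorem 1.1** (Barman and Suzuki [3]). *If all valuations are subadditive, then some partial EFX allocation has at least half of the maximum NSW.*

The proof uses one procedure and one lemma. The same procedure and lemma also give the algorithmic result of [3], which required a separate algorithm there, and with a better constant.

**Theorem 1.2.** *For subadditive valuations given by value oracles, any allocation can be converted in polynomial time into a complete allocation that is EF1 and $\frac12$-EFX and has at least half of its NSW.*

Applied to an optimal allocation, Theorem 1.2 recovers the existence of complete EF1 allocations with half of the maximum NSW [3, Theorem 4.2]. No larger constant is possible, even existentially [3, Theorem 4.3].

### 1.2 Our Techniques

**Recording offers.** The proof in [3] repeatedly finds an inclusion-wise minimal envied set and decides who should receive it. A potential function gives termination. One induction shows that no agent envies a bundle cut from her own optimal bundle, and a second shows that EFX is preserved. The AM–GM inequality then gives the welfare bound.

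We do not search for envied sets. We offer sets in an order that does not depend on the valuations once the optimal allocation is fixed, and we record each offer whether or not it is accepted. The procedure stops because no offer is repeated. Every inequality $v_i(P_i)\ge v_i(Y)$ that we need holds for the same reason, namely that $Y$ was offered to $i$. This replaces the potential function and both inductions. The inequality $1+s\le 2^s$ replaces AM–GM, and its companion $2s\le 2^s$ yields the improved constant in Theorem 1.2.

**What is borrowed.** Several ideas are due to Barman and Suzuki [3]: cutting bundles out of the optimal bundles, giving priority to the owner of the optimal bundle, counting the resulting pieces, and using arcs of cycles for polynomial time. Offering small sets first does the job of the minimal envied sets of Chaudhury, Kavitha, Mehlhorn, and Sgouritsa [8]. Holding the best offer so far is the rule of deferred acceptance [10].

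In fact, the *accepted* offers in our proof of Theorem 1.1 form a legal run of Algorithm 2 of [3]. The simplification therefore lies in the argument, and it does not produce a new kind of allocation.

**Outline.** Section 2 fixes notation. Section 3 proves Theorem 1.1 without using any outside result. Section 4 proves Theorem 1.2.

### 1.3 Additional Related Work

*EFX and Nash welfare.* Garg, Husić, Li, Végh, and Vondrák [11] and Feldman, Mauras, and Ponitka [9] combine approximate EFX with high NSW under subadditive valuations. Lim and Teh [13] adapt the approach of [3] to constrained additive valuations, again by shrinking envied sets. Garg, Tao, and Végh [12] use a related procedure for divisible goods. We know of no earlier simplification of the proof in [3].

*EF1 and exact efficiency.* For additive valuations, maximizing NSW gives EF1 [6]. For submodular valuations, EF1 can already be incompatible with Pareto optimality [7, 15], so some loss of welfare is unavoidable.

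## 2 Notation and Preliminaries

There are $n$ agents and $m$ goods. Agent $i\in[n]$ has a monotone valuation $v_i:2^{[m]}\to\mathbb R_{\ge0}$ with $v_i(\emptyset)=0$. Throughout, valuations are *subadditive*: $v_i(S\cup T)\le v_i(S)+v_i(T)$ for all $S,T\subseteq[m]$. A value query returns $v_i(S)$ for a given $i$ and $S$.

A *partial allocation* $\mathcal P=(P_1,\dots,P_n)$ is a tuple of pairwise disjoint sets of goods, called bundles. It is *complete* if the bundles cover $[m]$. Agent $i$ *envies* a set $Y$ if $v_i(Y)>v_i(P_i)$. The Nash social welfare of $\mathcal P$ is

$$\operatorname{NSW}(\mathcal P)=\Big(\prod_{i=1}^n v_i(P_i)\Big)^{1/n}.$$

**Definition 2.1** (EF1). $\mathcal P$ is EF1 if, for all agents $i,r$ with $P_r\ne\emptyset$, some $g\in P_r$ satisfies $v_i(P_i)\ge v_i(P_r\setminus\{g\})$.

**Definition 2.2** (EFX). $\mathcal P$ is $\alpha$-EFX if $v_i(P_i)\ge\alpha\, v_i(P_r\setminus\{g\})$ for all agents $i,r$ and all $g\in P_r$. EFX is the case $\alpha=1$.

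## 3 Partial EFX Allocations with Half of the Nash Welfare

Fix any partial or complete allocation $\mathcal A=(A_1,\dots,A_n)$ as a benchmark. Algorithm 1 works with a family of *lots*. Each lot is a nonempty subset of some $A_j$, and we call $j$ its *owner*. A lot is *free* if it is disjoint from all current bundles.

> **Algorithm 1: Offers from a Fixed List**
>
> 1. Set $P_i=\emptyset$ for all $i$. List all pairs $(i,X)$ of an agent and a lot, with smaller lots first. Among pairs with the same lot, put the owner's pair first.
> 2. While the list contains a pair whose lot is free, delete the first such pair $(i,X)$ and *offer* $X$ to $i$. If $v_i(X)>v_i(P_i)$, she releases her bundle and takes $P_i=X$.
> 3. Return $\mathcal P=(P_1,\dots,P_n)$.

Every iteration shortens the list, so the algorithm stops. The bundles are pairwise disjoint, and each nonempty bundle is a lot.

Theorem 1.1 is the case of the following statement in which $\mathcal A$ maximizes NSW.

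**Theorem 3.1.** *For every benchmark $\mathcal A$, there is a partial EFX allocation $\mathcal P$ with $\operatorname{NSW}(\mathcal P)\ge\frac12\operatorname{NSW}(\mathcal A)$. Each bundle of $\mathcal P$ is contained in a bundle of $\mathcal A$.*

We use one lemma, which holds for any family of lots.

**Lemma 3.2.** *When Algorithm 1 stops, agent $i$ does not envy a lot $Y$ if*

- *(a) $Y$ is free, or*
- *(b) $Y$ is a proper subset of a bundle, or*
- *(c) $Y$ is a bundle and $i$ is the owner of $Y$.*

*Proof.* An agent always holds a best set among those offered to her so far, so it suffices to show that $Y$ was offered to $i$. In case (a), this is the stopping condition. In cases (b) and (c), let $P_r$ be the bundle containing $Y$. The pair $(i,Y)$ is listed no later than $(r,P_r)$, and $Y$ was free when $(r,P_r)$ was chosen. Hence $(i,Y)$ was deleted in that iteration or an earlier one. ∎

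*Proof of Theorem 3.1.* Run Algorithm 1 with all nonempty subsets of $A_1,\dots,A_n$ as lots. Each set $P_r\setminus\{g\}$ with $g\in P_r$ is empty or a lot, so $\mathcal P$ is EFX by (b).

Let $s_j$ be the number of nonempty bundles contained in $A_j$, so that $\sum_j s_j\le n$. The set $A_j$ is the union of these $s_j$ bundles and one leftover set, which is empty or a free lot. By (c) and (a), agent $j$ envies none of these sets. Subadditivity gives

$$v_j(A_j)\le(1+s_j)\,v_j(P_j)\le 2^{s_j}\,v_j(P_j).$$

Multiplying over $j$ yields $\prod_j v_j(A_j)\le 2^n\prod_j v_j(P_j)$, as required. ∎

**Remark.** Suppose that every bundle must belong to a downward-closed family. Take $\mathcal A$ to be a feasible allocation of maximum NSW. Then $\mathcal P$ is feasible, because its bundles are subsets of bundles of $\mathcal A$. Thus Theorem 3.1 also contains the constrained version of the result [3, Theorem 5.1].

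## 4 Complete EF1 Allocations in Polynomial Time

The list in Section 3 can be exponentially long. For EF1, a short list is enough. Arrange the goods of each nonempty $A_j$ in an arbitrary cyclic order. An *arc* is a nonempty set of consecutive goods in one of these cycles, possibly the whole cycle.

To allocate the remaining goods, we use envy-cycle elimination.

**Proposition 4.1** (Lipton, Markakis, Mossel, and Saberi [14]). *For monotone valuations given by value oracles, any partial allocation can be completed in polynomial time by steps of two kinds: permuting the bundles so that no agent's value decreases, and adding an unallocated good to a bundle that no agent envies.*

We now prove Theorem 1.2 in the following form.

**Theorem 4.2.** *Run Algorithm 1 with the arcs as lots, and complete its output $\mathcal P$ to an allocation $\mathcal B=(B_1,\dots,B_n)$ by Proposition 4.1. This takes polynomial time. The allocation $\mathcal B$ is EF1 and $\frac12$-EFX, and $\operatorname{NSW}(\mathcal B)\ge\frac12\operatorname{NSW}(\mathcal A)$.*

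*Proof.* There are at most $\sum_j|A_j|^2\le m^2$ arcs, so Algorithm 1 makes at most $nm^2$ offers, each in polynomial time. No agent's value decreases during the completion, so $v_i(B_i)\ge v_i(P_i)$ for all $i$.

**Welfare.** Again let $s_j$ be the number of nonempty bundles of $\mathcal P$ contained in $A_j$. If $s_j=0$, then $A_j$ is empty or a free arc. If $s_j\ge1$, these bundles leave at most $s_j$ gaps in the cycle, and each gap is a free arc. By Lemma 3.2(a) and (c) and subadditivity,

$$v_j(A_j)\le\max\{1,2s_j\}\,v_j(P_j)\le 2^{s_j}\,v_j(B_j).$$

The last step holds because $s_j$ is a nonnegative integer. Multiplying over $j$ and using $\sum_j s_j\le n$ gives the bound.

**Fairness.** Bundles with at most one good cannot violate either condition. We claim that every bundle $S$ of $\mathcal B$ with $|S|\ge2$ contains a good $g$ such that, under $\mathcal B$, nobody envies $S\setminus\{g\}$ or $\{g\}$.

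- If $S$ received no good during the completion, then it is an arc and a bundle of $\mathcal P$. Choose $g\in S$ so that $S\setminus\{g\}$ is an arc, and apply Lemma 3.2(b) to both sets.
- Otherwise, let $g$ be the last good added to $S$. Nobody envied $S\setminus\{g\}$ at that moment, and values have not decreased since. The lot $\{g\}$ was free under $\mathcal P$, so Lemma 3.2(a) applies to it.

The claim gives EF1 directly. It also gives $v_i(S)\le 2v_i(B_i)$ for every $i$ by subadditivity, and hence $\frac12$-EFX by monotonicity. ∎

**Remark.** The property in the claim is envy-freeness up to one less-preferred good [2]. Deriving $\frac12$-EFX from envy-cycle elimination in this way goes back to Plaut and Roughgarden [16].

**Remark.** The count $2s_j$ also appears in [3, Claim 3.2]. There it is followed by AM–GM, whose worst case has every nonzero $s_j$ equal to $e/2$. This is not an integer, which explains the factor $e^{2/e}$. Using $2s\le2^s$ instead shows that their polynomial-time algorithm also attains $1/2$.

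## 5 Conclusion and Future Work

Both results follow from Lemma 3.2 and differ only in the choice of lots. All subsets of the benchmark bundles give EFX, and arcs give EF1 in polynomial time. In each case, agent $j$ loses at most a factor of two for every bundle cut from $A_j$, and there are at most $n$ bundles in total.

Our argument leaves open whether the conversion to exact EFX in Theorem 3.1 can be carried out with polynomially many value queries.
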